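\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pr}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\scO}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}

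\title{Uniform K-stability is very general, but not open}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that uniform K-stability is neither Zariski open nor constructible in flat families of normal polarised log pairs. In our example each fibre is klt away from one point, the very general fibre is uniformly K-stable, and the fibres over infinitely many prime divisors are K-unstable.

We also show that nothing worse can happen. In every flat family of normal polarised varieties or log pairs, with no further hypothesis on the singularities, the uniformly K-stable locus and the K-semistable locus are very general. The same argument proves algebraically that uniform K-stability is equivalent to uniform arc K-stability. The common tool is a specialisation theorem for test configurations, which combines the minimal model program with Trusiani's special Fujita approximations.
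\end{abstract}

\maketitle

\section{Introduction}

Uniform K-stability of a polarised variety is meant to serve two purposes. The first is to detect constant scalar curvature K\"ahler (cscK) metrics, and for smooth varieties Trusiani has proven that it does \cite{AT}. The second is to select the varieties, necessarily including singular ones, which form moduli spaces. For this one needs the stable members of a family to form an algebraic subset of the base.

For log Fano pairs this subset is Zariski open \cite{BL,BLX}. For general polarisations, Zariski openness of the cscK locus is proven under geometric hypotheses in \cite{SD3,ZZ}. Dervan \cite{RD} has shown that in any flat family the uniformly arc K-stable locus is a countable union of countable intersections of constructible sets. For smooth fibres with finite automorphism group he deduces, using analysis, that it is \emph{very general}, namely a countable intersection of Zariski open sets. It is natural to expect the countability in these statements to be an artefact of the method. Our main result is that, for singular log pairs, it cannot be removed.

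\begin{theorem}\label{main}
There is a family of normal polarised log pairs over a smooth irreducible variety $B$, each fibre of which is klt away from a single point, such that
\begin{enumerate}[(i)]
\item the very general fibre is uniformly K-stable;
\item all fibres over infinitely many prime divisors of $B$ are K-unstable.
\end{enumerate}
In particular, uniform K-stability is neither Zariski open nor constructible.
\end{theorem}

Thus uniform K-stability does not define an open substack of the stack of normal polarised log pairs, and a moduli theory for general polarisations must restrict the singularities by some other means. We stress two features of the example: its boundary $\Delta$ is nonzero, and $K_X+\Delta$ is not $\Q$-Cartier at the distinguished point. We have not been able to remove the boundary, and the example says nothing against Zariski openness for smooth or klt fibres.

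Our second result shows that the behaviour in Theorem \ref{main} is the worst possible.

\begin{theorem}\label{verygeneral}
In any family of normal polarised log pairs, the uniformly K-stable locus and the K-semistable locus are very general.
\end{theorem}

Here the boundary may be zero, the loci may be empty, and no $\Q$-Gorenstein hypothesis is made on either the fibres or the family. For normal fibres this strengthens \cite[Theorem 1.2]{RD}, by the next result, and together with \cite{AT} it recovers \cite[Theorem 1.1]{RD}.

\begin{theorem}\label{arcs}
Let a torus $\T$, possibly trivial, act on a normal polarised log pair, and let $\delta\geq0$. If $\DF\geq\delta\|\cdot\|$ on all $\T$-equivariant test configurations, then the same inequality holds on all models. In particular, uniform K-stability is equivalent to uniform arc K-stability, and K-semistability to arc K-semistability.
\end{theorem}

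For smooth varieties, the equivalence of the two uniform conditions follows from \cite{DR,AT} by way of cscK metrics. Tian--Zhang prove analytically that K-semistability of a smooth variety can be tested equivariantly for any reductive group \cite{TZ}.

Theorems \ref{verygeneral} and \ref{arcs} follow from one statement, Proposition \ref{specialise}. As in \cite{BL,CS}, we specialise the filtration defined by a test configuration. The limit need not be finitely generated, and the difficulty is to control the Donaldson--Futaki invariant, which is a subleading term. We view this term as the derivative of $\vol(\L+sK)$ at $s=0$. For fixed $s$ this is a log canonical volume, which can only drop under specialisation, a principle going back to Nakayama \cite{NN}. Trusiani's theorem then returns us to test configurations. Perturbation in the direction of $K$ was introduced into K-stability by Li--Xu \cite{LX}, and our use of it is close to the log discrepancy models of Darvas--Zhang \cite{DZ}.

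The source of non-openness in Theorem \ref{main} is a variant of Lesieutre's example \cite{JL} of an irrational divisor class $D$, on a family of rational surfaces, whose nefness is not an open condition. We build a toric fibration over these surfaces whose K-semistability depends on the nefness of $D$. To make rational data detect an irrational class we use a polynomial with an irrational double root, an idea from \cite{ACGT} which also underlies Liu's fivefold (see \cite[Section 3]{TZ}). The resulting log pair is at best strictly semistable, so does not yet bear on uniform stability. However, we arrange that its average scalar curvature is zero. Its semistability then becomes a local property of the vertex of the cone over it, of the kind measured by Odaka's S-coefficient \cite{YO}. Adding a very positive boundary away from the vertex makes the cone uniformly K-stable when this local property holds, and leaves it K-unstable otherwise.

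\subsection*{Notation} We work over $\C$, varieties are irreducible, and line bundles are written additively. We use the same symbol for a line bundle and its pullbacks, and for a boundary and its strict transforms. The degree $j$ of a linear series is always taken sufficiently divisible.

\section{Preliminaries}

\subsection{K-stability of log pairs}

A \emph{normal polarised log pair} $(X,\Delta,L)$ consists of a normal projective variety $X$ of dimension $n$, a $\Q$-divisor $\Delta$ with coefficients in $[0,1]$, and an ample $\Q$-line bundle $L$. A \emph{family} of these is a flat projective morphism with normal connected fibres, a relatively ample $L$, and $\Delta=\sum d_i\mathcal D_i$. Here the $\mathcal D_i$ are flat over the base, and on each fibre they are generically reduced divisors without common components.

\begin{definition}
A \emph{model} $(\Y,\L)$ is a normal projective variety $\Y$ with a birational morphism to $X\times\pr^1$, together with a $\Q$-line bundle $\L=L-\Theta$ which is semiample over $\pr^1$, where $\Theta$ is supported on the fibre $\Y_0$. It is a \emph{test configuration} if it is equivariant for the $\C^*$-action on $\pr^1$. We set
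\begin{align*}
L^n\DF(\Y,\L)&=(K_{\Y/\pr^1}+\Delta).\L^n-\frac{n}{n+1}\,\frac{(K_X+\Delta).L^{n-1}}{L^n}\,\L^{n+1},\\
L^n\|(\Y,\L)\|&=\L.L^n-\frac{\L^{n+1}}{n+1}.
\end{align*}
The log pair is \emph{K-semistable} if $\DF\geq0$ on all test configurations, and \emph{K-unstable} otherwise. It is \emph{uniformly K-stable} if $\DF\geq\delta\|\cdot\|$ on all test configurations, for some $\delta>0$. The \emph{arc} versions ask for the same inequalities on all models.
\end{definition}

These formulae only intersect a Weil divisor with a line bundle, so $K_X+\Delta$ need not be $\Q$-Cartier. Up to positive constants they give the usual invariants \cite{BHJ,DR}. They are unchanged by pulling back to a higher $\Y$, and by adding a multiple of $\Y_0$ to $\L$. By the negativity lemma we may thus assume that the model is \emph{normalised}, meaning that $\Theta\geq0$ and that $\Theta$ does not contain the strict transform of $X\times\{0\}$. Then $\L.L^n=0$.

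Models over $\C[[t]]$, as used in \cite{SD2,DR,RD}, are dominated by blowups of ideals containing a power of $t$, and normalisation does not increase $\DF$. They therefore give the same stability conditions. We also use the correspondence between test configurations and finitely generated filtrations of the section ring \cite[Section 2]{BHJ}.

\subsection{Volumes}\label{volumes}

Let $M$ be a big $\Q$-line bundle on a smooth projective variety $\Y$ of dimension $n+1$. Let $jM_j$ be the moving part of $|jM|$ on a resolution $\Y_j$ of its base locus. We use the following facts from \cite{BFJ}. For any divisor class $\gamma$ on $\Y$,
$$M_j^n.\gamma\to\langle M^n\rangle.\gamma,\qquad \langle M^n\rangle.M=\vol(M),\qquad \frac{d}{ds}\Big|_{s=0}\vol(M+s\gamma)=(n+1)\langle M^n\rangle.\gamma.$$
If $\omega$ is nef and big, $\omega\pm\gamma$ are nef, and $\omega-M_j$ is pseudoeffective for all $j$, then \cite[Corollary 3.4]{BFJ} applied to the $M_j$ gives
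\begin{equation}\label{siu}
\vol(M+s\gamma)\geq\vol(M)+(n+1)s\langle M^n\rangle.\gamma-Cs^2\qquad(0\leq s\leq1),
\end{equation}
where $C$ depends only on $n$ and $\omega^{n+1}$. The following is established in the proof of \cite[Theorem B]{AT}; see the discussion following its statement.

\begin{theorem}[Trusiani]\label{trusiani}
We have $K_{\Y_j}.M_j^n\to K_\Y.\langle M^n\rangle$.
\end{theorem}

\section{Main results}

\subsection{Specialisation of models}

Let $\X\to T$ be a flat projective morphism from a normal variety to a smooth affine curve, with $L$ relatively ample and $\Delta$ a horizontal boundary. Suppose it is a family of normal polarised log pairs away from a point $0\in T$. Suppose also that the fibre $\X_0=\bigcup X_i$ is reduced with normal components, and that $(\X,\X_0+\Supp\Delta)$ has simple normal crossings at each codimension one point of $\X_0$. Set $\Delta_i=(\Delta+\X_0-X_i)|_{X_i}$.

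Let $(\Y,\L)$ be a normalised model of the generic fibre. Choose $N$ such that $\Theta\leq(N-1)\Y_0$ and $\L+N\Y_0$ is semiample. The subspaces
$$W_j=H^0(j(\L+N\Y_0))\subset H^0(jL\boxtimes\scO_{\pr^1}(jN))$$
extend uniquely to subbundles over $T$. Restricting their fibres at $0\in T$ gives graded linear series $W_{j,i}$ on $X_i\times\pr^1$. All of these series contain the complete series of the ample line bundle $jL\boxtimes\scO(j)$, multiplied by a power of the coordinate on $\pr^1$. In particular their base loci lie over $0\in\pr^1$.

\begin{proposition}\label{specialise}
For every $\epsilon>0$ and every $j_0$, there are models $(\Y_i,\L_i=L-\Theta_i)$ of the $X_i$, with $\Theta_i\geq0$, such that
\begin{enumerate}[(i)]
\item $W_{j_0,i}\subset H^0(j_0(\L_i+N\Y_{i,0}))$;
\item $|\sum_i\L_i^{n+1}-\L^{n+1}|<\epsilon$;
\item $\sum_i(K_{\Y_i/\pr^1}+\Delta_i).\L_i^n<(K_{\Y/\pr^1}+\Delta).\L^n+\epsilon$.
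\end{enumerate}
If a torus acting on $(X_i,\Delta_i,L)$ and on $(\pr^1,0)$ preserves the series $W_{j,i}$, then the models may be taken equivariant.
\end{proposition}

\begin{proof}
The numbers $L^n$ and $(K+\Delta).L^{n-1}$ of the generic fibre are the sums of those of the $(X_i,\Delta_i)$. In (ii) and (iii) we may therefore add $N$ fibres to each line bundle and use absolute canonical classes, and we do so throughout.

We may assume $\Y$ and $\Supp\Delta\subset\Y$ are smooth. Such a log pair is canonical, so $\vol(\L+s(K_\Y+\Delta))$ does not depend on this choice for $s\geq 0$. Fix resolutions $Y_i\to X_i$ on which $\Supp\Delta_i$ is smooth. Given $j$, let $\Y_i'\to Y_i\times\pr^1$ resolve the base locus of $W_{j,i}$, and let $jP_i$ be the moving part.

Let $\U_0\subset\X$ be the locus where $\X$ and $\Supp\Delta$ are smooth, and put $\U=\U_0\times(\pr^1\setminus\{0\})$. Let $\cZ\to\X\times\pr^1$ be a resolution, which is an isomorphism over $\U$, on which $\Supp\Delta$ is smooth and the moving part $jP$ of $W_j$ is free. As $P$ is nef over $T$, we have $\sum P_i^{n+1}\leq\L^{n+1}$. On the other hand $\sum_i\dim W_{j,i}\geq\dim W_j$. Fujita approximation for graded linear series \cite[Theorem 3.5]{LM} thus gives
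\begin{equation}\label{fujita}
\textstyle\sum_iP_i^{n+1}\to\L^{n+1}\quad\text{as }j\to\infty.
\end{equation}

We claim there is an $s_0>0$, independent of $j$, such that for rational $0<s<s_0$,
\begin{equation}\label{lsc}
\textstyle\sum_i\vol(P_i+s(K_{\Y'_i}+\Delta_i))\leq\vol(\L+s(K_\Y+\Delta)).
\end{equation}
Take a rational $\theta\in(0,1)$ and a general $\Xi\sim_\Q P/s$ with coefficients less than $1-\theta$. The pushforwards to $\X\times\pr^1$ of a fixed multiple of $K_\cZ$, and of $K_\cZ+\Delta$, are coherent sheaves independent of $\cZ$, and they are invertible on $\U$. Moreover $P$ is the sum of $L\boxtimes\scO(1)$ and an effective divisor disjoint from $\U$. So for $s$ below a bound independent of $j$ and $\theta$, a multiple of $K_\cZ+\theta\Delta+\Xi$ embeds $\U$. By \cite{BCHM} the klt pair $(\cZ,\theta\Delta+\Xi)$ has a log canonical model over $T$, with relatively ample class $G$, and this model contains $\U$ as an open subset.

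Let $Z_i$ be the normalisation of the transform of $X_i\times\pr^1$ in this model. The fibre over $0\in T$ is a principal divisor near itself, so adjunction gives $G|_{Z_i}\sim_\Q K_{Z_i}+B_i$ with $B_i$ effective. Further, $B_i$ is at least the transform of $\theta\Delta_i+\Xi|_{\Y_i'}$, because the generic points of this divisor lie in $\U$. The pair $(\Y_i',\theta\Delta_i+\Xi|_{\Y_i'})$ is canonical, so its pluricanonical sections give sections of multiples of $K_{Z_i}+B_i$. Hence
$$\sum_i\vol(K_{\Y_i'}+\theta\Delta_i+P_i/s)\leq\sum_i(G|_{Z_i})^{n+1}\leq\vol(K_\Y+\theta\Delta+\L/s),$$
the right-hand side being the degree of $G$ on the generic fibre. Letting $\theta\to1$ proves \eqref{lsc}.

Now write $K_{\Y_i'}+\Delta_i=\gamma_i+E_i$, where $\gamma_i$ is the pullback of $K_{Y_i\times\pr^1}+\Delta_i$ and $E_i$ is effective and exceptional. Set
$$M_i=P_i+sE_i,\qquad x_i=\vol(M_i),\qquad y_i=P_i^{n+1}\leq x_i.$$
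Given $s$, use \eqref{fujita} to choose a multiple $j$ of $j_0$ with $|\sum y_i-\L^{n+1}|\leq s^2$. The implied constants below are independent of $s$ and $j$. The $y_i$ are bounded away from zero. The sections of multiples of $M_i$ are sections of multiples of $L\boxtimes\scO(N)$, so \eqref{siu} applies with a fixed $\omega$, and $\langle M_i^n\rangle.\gamma_i$ is bounded. Combining it with \eqref{lsc} gives
\begin{equation}\label{firstorder}
\sum_i\left(\frac{x_i-y_i}{n+1}+s\langle M_i^n\rangle.\gamma_i\right)\leq s(K_\Y+\Delta).\L^n+o(s).
\end{equation}
In particular $x_i-y_i=O(s)$. By the Khovanskii--Teissier inequality,
$$s\langle M_i^n\rangle.E_i=x_i-\langle M_i^n\rangle.P_i\leq x_i-x_i^{\frac n{n+1}}y_i^{\frac1{n+1}}=\frac{x_i-y_i}{n+1}+O(s^2).$$
With \eqref{firstorder} this yields
$$\textstyle\sum_i\langle M_i^n\rangle.(K_{\Y_i'}+\Delta_i)\leq(K_\Y+\Delta).\L^n+o(1).$$

Fix $s$ small, and let $\L_i$ be the normalised moving part of a large multiple of $M_i$. This is a model satisfying (i) and (ii). It satisfies (iii) by Theorem \ref{trusiani}, since the strict transform of $\Delta_i$ is at most its pullback. The last assertion follows by using equivariant resolutions.
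\end{proof}

\subsection{Very generality and arcs}

Suppose that $\X_0$ is irreducible, and that some section in the limit of $W_j$ does not vanish identically on $\X_0\times\{0\}$. By (i), the model given by Proposition \ref{specialise} is then normalised. So its norm is arbitrarily close to that of $(\Y,\L)$, and its Donaldson--Futaki invariant exceeds that of $(\Y,\L)$ by arbitrarily little. Thus \emph{the inequality $\DF<\delta\|\cdot\|$ specialises}. The hypothesis on sections holds for test configurations, since then $W_j$ is a sum of weight spaces whose dimensions are preserved in the limit.

\begin{proof}[Proof of Theorem \ref{verygeneral}]
The family is defined over a countable algebraically closed field $k_0\subset\C$. For a point $b$ of the base, let $B_b$ be the smallest closed subvariety defined over $k_0$ which contains $b$. Suppose the fibre over $b$ has a test configuration with $\DF<\delta\|\cdot\|$. It spreads out to a family of test configurations, with the same invariants, over a variety dominating $B_b$. Given $b'\in B_b$, there is a smooth pointed curve $(T,0)\to(B_b,b')$ whose generic point lifts to this variety. So the fibre over $b'$ also has a test configuration with $\DF<\delta\|\cdot\|$.

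Taking $\delta=0$, or every $\delta>0$, shows that the complement of each of the two loci is a union of subvarieties $B_b$. There are only countably many of these.
\end{proof}

\begin{proof}[Proof of Theorem \ref{arcs}]
Take a normalised model with $\DF<\delta\|\cdot\|$. Moving it by the $\C^*$-action on $\pr^1$ gives a model of the generic fibre of $X\times\mathbb A^1\to\mathbb A^1$. We choose the direction of the action so that the limit of $W_j$ consists of lowest order terms at $0\in\pr^1$. This limit is $\C^*$-invariant and satisfies the hypothesis on sections, so we obtain a test configuration with $\DF<\delta\|\cdot\|$.

Now repeat this with each member of a basis of one-parameter subgroups of $\T$. As the actions commute, each step preserves the invariance already obtained.
\end{proof}

\subsection{A family of rational surfaces}

We turn to Theorem \ref{main}. Let $U$ be the smooth variety parametrising distinct points $p_1,\ldots,p_9\in\pr^2$, along with a point $p_{10}$ on the exceptional curve over $p_9$. For $b\in U$ let $S=S_b$ be the blowup at these ten points, with line class $\ell$ and total exceptional classes $E_i$. It contains the $(-2)$-curve $\Gamma=E_9-E_{10}$. Put $A=10\ell-3\sum E_i$, and write
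$$[h,m]=hA-\tfrac m2\Gamma,\qquad r=2\sqrt5,\qquad D=[1,r].$$
These classes are orthogonal to $K_S$, and
$$[h,m].[h',m']=10hh'-\tfrac12mm',\qquad[h,m].\Gamma=m,\qquad D^2=0.$$

\begin{lemma}\label{surfaces}
\begin{enumerate}[(i)]
\item For very general $b\in U$, the classes $A$ and $D$ are nef, $[1,m]$ is ample for $0<m<r$, and $e_0A-K_S$ is nef for a fixed $e_0>0$.
\item There are infinitely many prime divisors of $U$ at whose very general point $b$ the following holds. The surface $S_b$ contains a $(-2)$-curve $C$ of class $[h_C,m_C]$, with $m_C>rh_C>0$, and $[1,m]$ is nef for $0\leq m\leq r_b$, where $r_b<r$ is defined by $[1,r_b].C=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
As in \cite{JL}, we specialise to a smooth cubic $Z$, with a flex as origin. Let $U_Z\subset U$ be the locus where all ten points lie on $Z$ or its strict transform; it is an open subset of $Z^9$. Over $U_Z$ we have $Z\in|-K_S|$ and $Z^2=-1$.

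Let $C$ be an irreducible curve with $Z.C>0$. By adjunction, either $C^2\geq0$, or $C$ is a $(-1)$-curve and $(C+Z)^2=0$. The Hodge index theorem gives $[1,m].C\geq0$ for $0\leq m\leq r$, and $A.C>0$. Every remaining curve other than $Z$ is disjoint from $Z$, so lies in the kernel of the restriction map $K_S^\perp\to\operatorname{Pic}^0Z$. This map sends $d\ell-\sum n_iE_i$ to $-\sum_{i\leq8}n_ip_i-(n_9+n_{10})p_9$.

(i) At a very general point of $U_Z$ the kernel is $\Z\Gamma$. So $A$ and $D$ are nef there, and hence at a very general point of $U$ \cite[Proposition 1.4.14]{RL}. At the latter, a curve $C\neq\Gamma$ with $A.C=0$ would specialise to $iZ+i'\Gamma$ with $i,i'\geq0$, and $C.\Gamma\geq0$ forces $i'=0$. But $|-iK_S|$ is empty. Indeed, on the blowup at $p_2,\ldots,p_{10}$ this system consists only of a multiple of a cubic, whose normal bundle is not torsion, and $p_1$ is not on that cubic. Thus $A$ descends to an ample class on the contraction of $\Gamma$. As $K_S$ also descends, (i) follows.

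(ii) Let $(i,i')$ be one of the infinitely many positive solutions of $i'^2-5i^2=1$. The class $R=[i,2i']$ has $R^2=-2$ and $D.R<0$. Let $T_i\subset U_Z$ be the divisor where $p_1+\cdots+p_8+2p_9$ equals a chosen point of exact order $i$, and take a very general point of $T_i$. There the kernel contains $R$ and lies in the plane spanned by $A$ and $\Gamma$. We have $\chi(R)=0$ and $h^2(R)=h^2(R+K_S)=0$. So $H^1(R)$ surjects onto $H^1(\scO_Z)$, and $R$ is effective.

Some component $C$ of $R$ has $D.C<0$. By the above, $C$ lies in the plane, so it is a $(-2)$-curve with $m_C>rh_C>0$. A hyperbolic plane contains at most two negative curves, so $[1,m]$ is nef for $0\leq m\leq r_b$.

As $\chi(C)=h^2(C)=0$ throughout $U$, the locus where this class is effective is locally defined by one determinant. It is not all of $U$, by (i). So our point lies on a prime divisor in this locus, and the assertions in (ii) pass to its very general point. This divisor contains $T_i$, by the very general choice of our point, and does not contain $U_Z$. It therefore contains only finitely many of the $T_i$, so infinitely many divisors arise.
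\end{proof}

\subsection{A weighted polytope}

Our data are an integer $k$, rational numbers $\xi_1,\xi_2<2$, positive rational numbers $\alpha\geq20$, $\epsilon$, $e$, $\kappa$, distinct rational numbers $m_0,m_1,m_2\in(r,(1+\epsilon)r)$, and rational weights $a,\beta_1,\beta_2,\theta_0,\theta_1,\theta_2\in(0,1)$. Write $u=(z,x_1,x_2)\in\R^k\times\R^2$ and $|z|=\sum z_i$, and let
$$\Pi=\{z_i\geq0,\quad|z|\leq k(k+1)+m_0,\quad0\leq x_j\leq m_j-\xi_j\}.$$
On $\Pi$ define
\begin{gather*}
\zeta=|z|/k^2,\qquad\rho=k(k-1)/|z|,\qquad h=1+\alpha\zeta+\epsilon(x_1+x_2),\\
\mu=\max\{4,\ |z|-k(k+1),\ x_1+\xi_1,\ x_2+\xi_2\},\qquad c=\max\{\mu,r\}.
\end{gather*}
Let $\beta(u)$ equal $a$, $1$, $\beta_1$ or $\beta_2$, according to which term attains the maximum defining $\mu$. If $\mu\geq r$, then $\zeta\geq1$ or some $x_j>2$. It follows that
\begin{equation}\label{room}
\mu<rh\qquad\text{and}\qquad h-c/r\geq(1-\epsilon)\alpha\zeta\qquad\text{on }\Pi.
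\end{equation}

Each facet of $\Pi$ carries the measure $d\sigma$ obtained by dividing $du$ by $dz_i$, $d|z|$ or $dx_j$. Give the facets $z_i=0$ weight $1$, the facets $x_j=0$ weight $\beta_j$, and the facets involving $m_0,m_1,m_2$ weights $\theta_0,\theta_1,\theta_2$. Let $\varpi$ be the sum of $\rho\,du$ and of the weighted measures on the five facets other than the $z_i=0$.

Put $\eta=[e,\kappa]$, and define signed measures on $\Pi$ by
$$\nu_m=[h,m]^2\,\varpi-2\eta.[h,m]\,du,\qquad\nu=\nu_c+\beta\mu\,\mathbf 1_{\{\mu>r\}}\,du.$$
Note that $\partial_m\nu_m=\kappa\,du-m\varpi$. For a function $f$ on the polytope $\{(u,m):\mu(u)\leq m\leq r\}$, set
$$\cN(f)=\int_4^r\!\int_{\{\mu\leq m\}}f(u,m)\,(\kappa\,du-m\varpi)\,dm-\int_{\{\mu\leq r\}}\beta\mu f(u,\mu)\,du.$$
For a function $\tau$ of $u$ alone, we then have
\begin{equation}\label{split}
\nu(\tau)-\cN(\tau)=\int_\Pi\tau\,(\nu_\mu+\beta\mu\,du).
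\end{equation}

\begin{proposition}\label{polytope}
The data can be chosen so that
\begin{enumerate}[(i)]
\item $\cN(f)\geq0$ for continuous concave $f$, with equality for affine $f$;
\item $\nu(\tau)\leq0$ for continuous concave $\tau$, with equality for affine $\tau$;
\item $(1-\epsilon)(1-1/k)>0.98$, $\ 4<\kappa<4.4$, $\ \rho r>\kappa$ and $e_0+2<e<0.55\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
We fix $\alpha\geq\max\{20,2e_0+4\}$. We then choose the $\xi_j$, then $k$ large, and finally $\epsilon$ small.

\emph{Step 1: the functional $\cN$.} For $4\leq m\leq r$, the slice $\{\mu\leq m\}$ is the product of a simplex of size $l_0=k(k+1)+m$ and intervals of lengths $l_j=m-\xi_j$. Let $w(m)$ be its volume, and let $\bar f(m)$ be the mean of $f$ over it. The sizes are affine in $m$, so $\bar f$ is concave. For a function $g$ of one variable, integration by parts gives
\begin{gather}
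g(0)+g(l)-\frac2l\int_0^lg=\int_0^lx\Big(1-\frac xl\Big)g'',\label{interval}\\
l^{k-1}g(l)+\int_0^l\Big(\frac{k(k-1)}x-\frac{k(k+1)}l\Big)x^{k-1}g=\int_0^lx^k\Big(1-\frac xl\Big)g''.\notag
\end{gather}
Apply these in the variables $x_j$, and to the mean of $f$ over $\{|z|=x\}$. We obtain
$$\cN(f)\geq-\int_4^rF''\bar f\,dm-F'(4)\bar f(4),$$
with equality for affine $f$, where $F$ is the polynomial determined by
$$F''=\left(\Big(\frac{k(k+1)}{l_0}+\frac{2\beta_1}{l_1}+\frac{2\beta_2}{l_2}\Big)m-\kappa\right)w,\qquad F(4)=0,\qquad F'(4)=4aw(4).$$
If $F(r)=F'(r)=0$, this lower bound equals $-\int_4^rF\bar f''$. So (i) holds provided $(m^2-20)^2$ divides $F$ and $F\geq0$ on $[4,r]$. The divisibility is a system of four linear equations in $(a,\kappa,\beta_1,\beta_2)$ with rational coefficients.

Rescale $w$ by a constant so that it converges to $(m-\xi_1)(m-\xi_2)$ as $k\to\infty$. In the limit, $F$ is a quintic with leading coefficient $1/20$ which vanishes at $4$. The equations then say that $F$ equals
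$$F_\infty=\tfrac1{20}(m^2-20)^2(m-4),\qquad\text{where}\qquad F_\infty''=m^3-\tfrac{12}5m^2-12m+16.$$
This cubic has one simple root in each of $(-4,-3)$, $(1,2)$ and $(4,4.4)$. Take $\xi_1,\xi_2$ rational and close to the first two roots. The limiting system has a unique solution, for which
$$2\beta_1\xi_1(\xi_1-\xi_2)=F_\infty''(\xi_1),\qquad2\beta_2\xi_2(\xi_2-\xi_1)=F_\infty''(\xi_2).$$
Choosing each $\xi_j$ on the appropriate side of its root makes the $\beta_j$ positive and as small as we wish. Then $\kappa$ is close to the third root, and $a=1/(5w(4))\in(0,1)$.

For large $k$ the system therefore has a unique solution, which is rational and close to the limiting one, and $F\to F_\infty$ in $C^2([4,r])$. Since $F_\infty>0$ on $(4,r)$, $F_\infty'(4)>0$ and $F_\infty''(r)>0$, we have $F\geq0$ on $[4,r]$. This proves (i), independently of the remaining data.

\emph{Step 2: the measure $\nu$ when $\epsilon=0$.} Temporarily take $\epsilon=0$, all $m_j=r$, and $\theta_j=\beta_j$ for $j=1,2$, and call the resulting measure $\nu^0$. Put $\sigma_0=\sum_j2\beta_j/(r-\xi_j)$. Then
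$$(\rho+\sigma_0)[h,r]^2-2\eta.[h,r]=10(c_1+c_2\zeta+c_3\zeta^2),$$
where
$$c_1=2(1-\tfrac1k)\alpha-2e+\tfrac{\kappa r}{10},\qquad c_2=(1-\tfrac1k)\alpha^2+2\sigma_0\alpha-2e\alpha,\qquad c_3=\sigma_0\alpha^2.$$
Let $\zeta_1$ be the maximum of $\zeta$, and set
$$G(\zeta)=\zeta^{k+1}\left(\frac{c_1}{k(k+1)}+\frac{c_2\zeta}{(k+1)(k+2)}+\frac{c_3\zeta^2}{(k+2)(k+3)}\right).$$
Define real numbers $e$ and $\theta_0$ by
$$G(\zeta_1)=0,\qquad\theta_0\zeta_1^{k-1}(2\alpha\zeta_1+\alpha^2\zeta_1^2)=-k^2G'(\zeta_1).$$
In the limit $\sigma_0\to0$, $k\to\infty$, the first equation becomes $c_1+c_2=0$, that is, $2e(1+\alpha)=\alpha^2+2\alpha+\kappa r/10$. So in the limit
$$\alpha+1<2e<\alpha+2,\qquad c_1>0,\qquad\theta_0=c_1/(\alpha^2+2\alpha)\in(0,1),$$
and $k^2$ times the quadratic factor of $G$ is $c_1(1-\zeta)$. Hence for small $\beta_j$ and large $k$, we have (iii), $\theta_0\in(0,1)$, $c_1>0$, and $G>0$ on $(0,\zeta_1)$.

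Averaging over the simplices $\{|z|=\text{const}\}$ preserves convexity, so it is enough to consider convex functions $g(\zeta,x_1,x_2)$. Let $\bar g(\zeta)$ be the mean of $g$ in $x$. By \eqref{interval} and integration by parts,
\begin{equation}\label{bulk}
\nu^0(g)=C_1\int_0^{\zeta_1}G\bar g''+\sum_j\beta_j\int[h,r]^2x_j\Big(1-\frac{x_j}{r-\xi_j}\Big)\partial^2_{x_j}g\,du
\end{equation}
for a constant $C_1>0$. This is nonnegative, and vanishes for affine $g$.

We need a uniform version, which we prove by a compactness argument as in \cite[Section 5]{SD1}. Let $\omega=du+\zeta\,d\sigma$, with $d\sigma$ taken on the five facets charged by $\varpi$. We claim there is a $\delta>0$ such that
\begin{equation}\label{coercive}
\nu^0(g)\geq\delta\,\omega(g)
\end{equation}
for all convex $g\geq0$ vanishing at a fixed interior point. Since $c_1>0$, we have $\nu^0\geq\delta'\omega-C_2\zeta\,du$ for some $\delta',C_2>0$. If the claim fails, there are $g_i$ with $\omega(g_i)=1$ and $\nu^0(g_i)\to0$. After passing to a subsequence, they converge locally uniformly in the interior to some $g$.

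The integral of $\zeta g_i$ over a thin layer along the boundary is uniformly small. Near $\zeta=0$ this is due to the factor $\zeta$, and near the other facets it follows from convexity and the bound on the facet integrals. So $\int\zeta g\,du\geq\delta'/C_2$, and likewise $\bar g_i\to\bar g$ locally in $L^1$. By \eqref{bulk}, $\partial^2_{x_j}g=0$ and $\bar g''=0$. As $g$ is convex, it is then the sum of a linear function of $x$ and a function of $\zeta$, and so is affine. Being nonnegative with an interior zero, it vanishes. This contradiction proves \eqref{coercive}.

\emph{Step 3: perturbation.} The equations $\nu(1)=\nu(\zeta)=\nu(x_1)=\nu(x_2)=0$ are linear in $(e,\theta_0,\theta_1,\theta_2)$. For the data of Step 2 they are nondegenerate. Indeed, testing against $x_j$ minus its midpoint determines $\theta_j$, then $\zeta_1-\zeta$ determines $e$, and then $1$ determines $\theta_0$. So for small rational $\epsilon$, and any admissible $m_j$, they have a unique solution, close to that of Step 2. This solution is rational: by (i) and \eqref{split}, the equations can be written without reference to $r$. By symmetry in the $z_i$, the measure $\nu$ now vanishes on all affine functions.

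Identify $\Pi$ with the polytope of Step 2 by rescaling the coordinates. By \eqref{room},
$$[h,c]^2=10(h-c/r)(h+c/r)\geq10(1-\epsilon)(2\alpha\zeta+\alpha^2\zeta^2).$$
Hence $\nu\geq\nu^0-o(1)\omega$ as $\epsilon\to0$. Subtracting a supporting affine function from the average of $-\tau$ and applying \eqref{coercive} proves (ii).
\end{proof}

\subsection{The cone and its test configurations}\label{cone}

Fix data as in Proposition \ref{polytope}, and set $L_u=[h(u),\mu(u)]$. For very general $b$, the classes $L_u$ are ample by \eqref{room}, and so is
$$\eta-K_S-\Gamma=(e_0A-K_S)+[e-e_0,\kappa+2].$$
They are thus all ample over a nonempty open set $B\subset U$. Choose $\Delta_S\sim_\Q\eta-K_S-\Gamma$ to be a small multiple of a smooth ample curve transverse to $\Gamma$. All such choices are made over the generic point of $B$, and we shrink $B$ so that the constructions below give families of normal polarised log pairs.

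Let $N$ be an even integer such that the linear part of $h$ is integral on the lattice $M=N\Z^{k+2}$. Define
$$V=\Proj\bigoplus_j\ \bigoplus_{u\in\Pi\cap j^{-1}M}H^0(S,jL_u),$$
with its natural polarisation and its morphism $\pi:V\to S$. Locally over $S$, this is the pullback, under a local equation $S\to\mathbb A^1$ of $\Gamma$, of the toric variety with polyhedron $\{(u,y):u\in\Pi,\ 2y\geq\mu(u)\}$ and lattice $M\oplus\Z$. The polyhedron is simple, as the $m_j$ are distinct. Its facets $F$ give $\Q$-Cartier prime divisors $D_F$, with
$$K_V+\textstyle\sum D_F=\pi^*(K_S+\Gamma).$$
Call $F$ \emph{horizontal} if it lies over a facet of $\Pi$, and then let $b_F$ be the weight of that facet divided by $N$. The remaining facets are \emph{vertical}. They are the linear pieces of the graph of $\mu/2$, and for these we let $b_F=\beta/2$. Then
$$\Delta_V=\pi^*\Delta_S+\textstyle\sum(1-b_F)D_F$$
is a klt boundary.

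Let $(X,L)$ be the projective cone over a projectively normal embedding of $V$ by a multiple of its polarisation, so that $n=\dim X=k+5$. Write $o$ for the vertex, $V_\infty\in|L|$ for the divisor at infinity, and $\Delta_X$ for the cone over $\Delta_V$. Let $X'\to X$ be the blowup of $o$, with exceptional divisor $V_0$. It is a $\pr^1$-bundle over $V$, and we keep the notation $\pi$, $D_F$ on $X'$. The boundary
$$\Lambda=\pi^*\Delta_S+\textstyle\sum D_F+V_0+V_\infty$$
is log canonical, and $K_{X'}+\Lambda\sim_\Q\pi^*\eta$.

A torus $\T$ of rank $k+3$ acts on $X$. After rescaling degrees, the weight spaces of the section ring in degree $j$ are the spaces $H^0(S,jtL_u)$, indexed by $t\in[0,1]$ and $u\in\Pi$. Consider a $\T$-equivariant test configuration with filtration $\mathcal F$, and fix $t>0$. For rational parameters we have graded linear series
$$\mathcal F^{jt\lambda}H^0(S,jtL_u)\subset H^0(S,jtL_u)\subset H^0(S,jthA).$$
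They are complete for $\lambda$ below some $\lambda_0$, contain an ample series for $\lambda$ below a threshold $\tau(u)$, and vanish above it. Normalising by $jt$, we denote by
\begin{itemize}
\item $v(u,\lambda)$ the volume of the series;
\item $d(u,\lambda)$ the volume of its restriction to $\Gamma$, as a subseries of $L_u$;
\item $P(u,\lambda)$ the class $hA$ minus the asymptotic fixed divisor of the series;
\item $m(u,\lambda)\geq\mu(u)$ twice the coefficient of $\Gamma$ in that fixed divisor.
\end{itemize}
By multiplicativity and finite generation, $\tau$ is concave and piecewise linear, and the fixed divisor is convex and piecewise linear in $(u,\lambda)$ and nondecreasing in $\lambda$. We extend these functions to real parameters. The class $P$ is nef and $v\leq P^2$. Also $d\leq\mu$, and $d=0$ unless $m=\mu$. Set
$$\Phi_t=\int_\Pi\int_{\lambda_0}^{\tau(u)}\big(2\eta.P\,du-v\,\varpi-\beta d\,du\big)\,d\lambda.$$
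For the complete series, the integral over $\Pi$ at a fixed $\lambda$ is $-\int(\nu_\mu+\beta\mu\,du)$. This vanishes by \eqref{split} and Proposition \ref{polytope}, so $\Phi_t$ is independent of $\lambda_0$.

Represent the test configuration by some $\Y\to X'\times\pr^1$ which is an isomorphism away from $0\in\pr^1$, and write $K_{\Y/\pr^1}+\Lambda=\pi^*\eta+\sum a_EE$, summing over the components of $\Y_0$. Log canonicity gives $a_E\geq0$.

\begin{lemma}\label{formula}
We have $(K_X+\Delta_X+V_\infty).L^{n-1}=0$. For a fixed constant $C_0>0$,
$$(K_{\Y/\pr^1}+\Delta_X+V_\infty).\L^n\geq C_0\int_0^1t^{n-1}\Phi_t\,dt+\sum a_E\,E.\L^n,$$
with equality if $v$ depends on $z$ only through $|z|$.
\end{lemma}

\begin{proof}
As $V_0$ is contracted by $L$, the left-hand side equals
$$\pi^*\eta.\L^n-\textstyle\sum b_FD_F.\L^n+\sum a_EE.\L^n.$$
For a prime divisor of $X$, the degree of $\L$ on the strict transform of its product with $\pr^1$ is $n!$ times the leading coefficient of the total weight of the filtration induced on its coordinate ring \cite[Section 3]{BHJ}. We sum over the weights of $\T$, which gives integrals of volumes of linear series \cite{LM,BC}. Up to the common factor $n!/2$, divided by the covolume of the lattice, the integrands are as follows.

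For $\pi^*\eta$, use a general curve in a multiple of the ample class $\eta$. By finite generation it avoids the base points of all the moving parts, so the integrand is $2\eta.P\,du$. Restriction to a horizontal $D_F$ retains the weights on $F$. The integrand is $v$ times the lattice measure of the facet, which is $N\,d\sigma$. Restriction to a vertical $D_F$ retains the weights lying under $F$, and restricts sections of $L_u$ to $\Gamma$. The integrand is $2d\,du$. In each case the rescaling by $t$ contributes the factor $t^{n-1}$.

This gives the stated expression, except that the facets $z_i=0$ appear in place of $\rho\,du$. On a simplex where $|z|$ and $x$ are constant, $L_u$ is constant. There $\psi(u)=\int_{\lambda_0}^{\tau(u)} v\,d\lambda$ is concave, since up to constants it is the integral over a fixed Okounkov body of the concave transform \cite{BC}, which is jointly concave in $u$ and the point of the body. The mean of a concave function over the facets of a simplex is at most its mean over the simplex. Hence $\sum_i\int_{z_i=0}\psi\,d\sigma\leq\int\rho\psi\,du$, with equality if $\psi$ is constant on these simplices.

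Finally, the same count without the filtration shows that $(K_X+\Delta_X+V_\infty).L^{n-1}$ is a multiple of $\int(\nu_\mu+\beta\mu\,du)=0$.
\end{proof}

\subsection{The stable fibres}

In this subsection $b$ is very general, so that $A$ and $D$ are nef.

\begin{proposition}\label{semistable}
The log pair $(X,\Delta_X+V_\infty,L)$ is K-semistable.
\end{proposition}

\begin{proof}
By Theorem \ref{arcs} and Lemma \ref{formula}, it is enough to prove that $\Phi_t\geq0$. Translate $\lambda$ so that $\lambda_0=0$. Put
$$\tilde m=\min\{m(u,\lambda),c(u)\},\qquad Q=[h,\tilde m]=(h-\tilde m/r)A+(\tilde m/r)D.$$
Then $Q$ is nef and $Q-P$ is effective. We first show that replacing $P$ by $Q$, and $v$ by $Q^2$, does not increase $\Phi_t$. On the facets this follows from $v\leq P^2\leq Q^2$.

At an interior point $u$, write $g(P)=2\eta.P-\rho P^2$ and $\gamma=A.P/(10h)\in[0,1]$. We claim that
\begin{equation}\label{pointwise}
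g(P)-g(Q)\geq4.9\,h\alpha\,(1-\gamma)(\gamma-\tfrac13).
\end{equation}
We have $P.\Gamma\leq m(u,\lambda)$. If $P.\Gamma>\tilde m$, then $\tilde m=c$, and we add $\frac12(P.\Gamma-c)\Gamma$ to $P$. This keeps $P$ nef and $Q-P$ effective, and does not change $\gamma$. It decreases $g(P)$ by $\int_c^{P.\Gamma}(\rho m-\kappa)\,dm\geq0$. So we may assume that the effective class $E=Q-P$ satisfies $E.\Gamma\geq0$. Then
$$\eta.E\leq e\,A.E,\qquad Q.E\geq(1-\epsilon)\alpha\zeta\,A.E,$$
where the second inequality uses \eqref{room} and the nefness of $D$.

The Hodge index theorem gives $P^2Q^2\leq(P.Q)^2$ and $(A.P)Q^2\leq2(A.Q)(P.Q)$. Therefore
$$P.E\geq\frac{P.Q}{Q^2}\,Q.E\geq\frac\gamma2\,Q.E.$$
Since $\rho\zeta=1-1/k$, Proposition \ref{polytope}(iii) now gives
$$g(P)-g(Q)=\rho(Q.E+P.E)-2\eta.E\geq\alpha\big(0.98(1+\tfrac\gamma2)-1.1\big)A.E.$$
As $A.E=10h(1-\gamma)$, this implies \eqref{pointwise}.

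The function $\gamma$ is concave and nonincreasing in $\lambda$, and starts at $1$. So the pushforward of $d\lambda$ under $\gamma$ has nondecreasing density on $(0,1)$. For every $x\in[0,1]$,
$$\int_x^1(1-\gamma)(\gamma-\tfrac13)\,d\gamma=\tfrac13x(1-x)^2\geq0.$$
Hence the right-hand side of \eqref{pointwise} has nonnegative integral in $\lambda$, which justifies the replacement.

After the replacement, the first two terms in the integrand of $\Phi_t$ are
$$-\nu_{\tilde m}=-\nu_c+\int_{\tilde m}^c(\kappa\,du-m\varpi)\,dm.$$
The function $f(u,m)=\sup\{\lambda\leq\tau(u):m(u,\lambda)\leq m\}$ is concave, and
$$\int_0^{\tau(u)}d\,d\lambda\leq\mu f(u,\mu)\leq\mu\tau(u).$$
Changing the order of integration gives
\begin{equation}\label{lower}
\Phi_t\geq\cN(f)-\nu(\tau),
\end{equation}
which is nonnegative by Proposition \ref{polytope}.
\end{proof}

For an integer $q>0$, let $H$ be one half of a general member of $|2(q+1)L|$. It avoids $o$, and $(X,\Delta_X+H)$ is klt away from $o$. By Lemma \ref{formula}, the Donaldson--Futaki invariant of this log pair is given by
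\begin{equation}\label{DFH}
L^n\DF(\Y,\L)=(K_{\Y/\pr^1}+\Delta_X+H).\L^n-\frac{nq}{n+1}\L^{n+1}.
\end{equation}

\begin{proposition}\label{uniform}
For $q$ sufficiently large, independently of the very general point $b$, the log pair $(X,\Delta_X+H,L)$ is uniformly K-stable.
\end{proposition}

\begin{proof}
We separate the vertex from $H$ by a degeneration. Fix $t_0=1/(4n(n+3))$, and let $\X$ be the blowup of $X\times\mathbb A^1$ at $(o,0)$, polarised by $L$ minus $t_0$ times the exceptional divisor. Its central fibre has two components, which with their boundaries and polarisations are
$$(X,\ \Delta_X+V_\infty,\ t_0L)\qquad\text{and}\qquad(X',\ \Delta_X+V_0+H,\ L_2=L-t_0V_0).$$
Take a normalised test configuration $(\Y,\L)$ of $X$, and apply Proposition \ref{specialise} to the constant family it defines. We obtain test configurations $(\Y_1,\L_1)$ and $(\Y_2,\L_2)$ of the two components. We suppress the errors in that proposition, as they can be made arbitrarily small. Put
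$$J=-\frac{\L^{n+1}}{n+1}=L^n\|(\Y,\L)\|,\qquad J_i=-\frac{\L_i^{n+1}}{n+1}\geq0,$$
so that $J=J_1+J_2$. By Proposition \ref{semistable}, the first component contributes a nonnegative amount to Proposition \ref{specialise}(iii).

Since $\Theta_2\geq0$, the intersection of $\L_2^n$ with a nef class on $X'$, or with the strict transform of an effective divisor, is nonpositive. As $(X',\Lambda+H)$ is log canonical, the second component thus contributes at least $(\pi^*\eta+(q+1)L).\L_2^n$. We have $L_2.\L_2^n\geq-(n+1)J_2$, and $L_2=(1-t_0)L+t_0(L-V_0)$ with $L-V_0$ nef. Hence
$$(\pi^*\eta+L).\L_2^n\geq-C_3J_2,\qquad L.\L_2^n\geq L_2.\L_2^n-2(n+1)t_0J_2.$$
Here $C_3$ is chosen so that $\frac{C_3}{n+1}L_2-\pi^*\eta-L$ is ample, and is independent of $q$ and of the very general point $b$.

The inequality $I^{\rm NA}-J^{\rm NA}\geq J^{\rm NA}/n$ of \cite[Proposition 7.8]{BHJ} reads
$$L_2.\L_2^n+nJ_2\geq(J_2-w_2L_2^n)/n,$$
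where $w_2$ is the coefficient of $\Theta_2$ along $X'\times\{0\}$. We claim that $w_2\leq4t_0J/L^n$.

The filtration of $H^0(X,jL)$ has maximal weight $0$, and mean weight asymptotic to $-jJ/L^n$. So the sections of weight at least $-2jJ/L^n$ form, asymptotically, at least half of this space. The sections vanishing to order at least $j/2$ at $o$ form a proportion $1-2^{-n}>1/2$. Some nonzero section $s$ therefore has both properties. Take a section $s'$ of weight $0$, and multiply powers of $s$ and $s'$ with exponents in the ratio $2t_0:1-2t_0$. The product has some degree $j_0$, weight at least $-4t_0j_0J/L^n$, and order at least $t_0j_0$ at $o$. It extends to a section of the polarisation of $\X$ which is nonzero on $X'$. Proposition \ref{specialise}(i), for this $j_0$, proves the claim.

Substituting these estimates into \eqref{DFH},
\begin{align*}
L^n\DF(\Y,\L)&\geq-C_3J_2+q\Big(nJ_1+\frac{J_2-4t_0J}n-2(n+1)t_0J_2\Big)\\
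&\geq\Big(\frac qn-(2n+6)t_0q-C_3\Big)J=\Big(\frac q{2n}-C_3\Big)J.\qedhere
\end{align*}
\end{proof}

\subsection{The unstable fibres}

Fix $q$ as in Proposition \ref{uniform}, and choose $H$ over the generic point of $B$, shrinking $B$ once more.

\begin{proposition}\label{unstable}
If $b\in B$ is as in Lemma \ref{surfaces}(ii), then $(X,\Delta_X+H,L)$ is K-unstable.
\end{proposition}

\begin{proof}
The classes $L_u$ are ample, so $\mu<r_bh$ on $\Pi$, and $[1,m]$ is ample for $0<m<r_b$. In particular $r_b>4$ and $\eta.C>0$. Choose rational numbers $r'<r_b$ and $c'<r$, close to $r_b$ and $r$ respectively, with $\mu<r'h$ on $\Pi$. For $s\leq c'$ set
$$y(u,s)=\frac{\max\{s-r'h,0\}}{m_C-r'h_C},\qquad P(u,s)=[h,\max\{\mu,s\}]-yC.$$
Where $y>0$, this class is a positive multiple of $[1,r']$, because $s<rh$ and $m_C>rh_C$. So $P(u,s)$ is always ample. For $s_0\leq c'$ define
$$\Psi(s_0)=\int_\Pi\int_0^{s_0}\Big(2\eta.P\,du-P^2\varpi-\beta\mu\mathbf 1_{\{s\leq\mu\}}du+2\,C.P\,\mathbf 1_{\{y>0\}}du\Big)ds.$$
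This is bounded, and vanishes for $s_0\leq4$.

We compute the limit of $\Psi(c')$ as $r'\to r_b$ and $c'\to r$. If $y$ were identically zero, the calculation leading to \eqref{lower} would give exactly $\cN(m)-\nu(r)$. This is zero, since the function $m$ and the constant $r$ are affine. In the limit we have $C.P=0$ wherever $y>0$, and so $P^2=(P+yC)^2+2y^2$. Therefore
$$\Psi(c')\longrightarrow-\int_\Pi\int_0^r\big(2y\,\eta.C\,du+2y^2\varpi\big)\,ds.$$
This is strictly negative, because $y>0$ when $u$ is near $0$ and $r_bh<s<r$. Fix $r'$ and $c'$ with $\Psi(c')<0$.

We now concentrate this degeneration at the vertex. Take rational numbers $\Omega$ large and $t_1>0$ small. For $\lambda\in\R$ put $s=\lambda+\Omega(t_1-t)/t$, and define
$$\mathcal F^{jt\lambda}H^0(S,jtL_u)=\begin{cases}H^0(S,\lfloor jtP(u,s)\rfloor)&\text{if }\lambda\leq0\text{ and }s\leq c',\\0&\text{otherwise,}\end{cases}$$
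where we round the coefficients of $\Gamma$ and $C$. The one-dimensional weight space with $t=0$ is given weight $-j\Omega t_1$. The classes $P$ are ample and depend piecewise linearly on the parameters, with rational coefficients. So this filtration is finitely generated. It is trivial for $t\geq t_1$, so the resulting test configuration is trivial away from $o$, and $\L^n$ has degree zero on $H$ and on $V_\infty$.

The weight of a homogeneous section is the minimum of four linear functions of its degree, its $\T$-weight, and either $\ord_\Gamma$ or $\ord_C$. These correspond to the conditions $\lambda\leq0$ and $s\leq c'$, and to the two vanishing conditions. Multiply all weights by an integer which makes these functions integral; this is a base change, which scales all terms below by the same factor, and we omit the factor. The central fibre is then reduced. Its components correspond to $\T$-invariant valuations whose restriction to $\C(S)$ is trivial, or a multiple of $\ord_\Gamma$ or of $\ord_C$.

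Such valuations have log discrepancy zero for $(X',\Lambda+\pi^*C)$. Hence $a_E=\ord_E\pi^*C$ whenever $E.\L^n\neq0$, and $\sum a_EE.\L^n$ is the difference between the degrees of $\L$ on the pullback and on the strict transform of $\pi^*C$. Computed as in Lemma \ref{formula}, this difference gives precisely the last term in the integrand of $\Psi$. The equality case of that lemma therefore yields
\begin{align*}
(K_{\Y/\pr^1}+\Delta_X+H).\L^n&=C_0\int_0^{t_1}t^{n-1}\Psi\Big(\min\Big\{c',\frac{\Omega(t_1-t)}t\Big\}\Big)dt\\
&=C_0t_1^n\Big(\frac{\Psi(c')}n+O(\Omega^{-1})\Big).
\end{align*}
The last bracket is independent of $t_1$, and we fix $\Omega$ so that it is negative. On the other hand, the nonzero weights are $O(jt_1)$ and occupy a proportion $O(t_1^n)$ of the sections, so $\L^{n+1}=O(t_1^{n+1})$. By \eqref{DFH}, $\DF(\Y,\L)<0$ for small $t_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
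Consider the family with fibres $(X,\Delta_X+H,L)$ over $B$. Each fibre is klt away from its vertex, and the very general fibre is uniformly K-stable by Proposition \ref{uniform}. All but finitely many of the prime divisors in Lemma \ref{surfaces}(ii) meet $B$. Over each of these the very general fibre is K-unstable by Proposition \ref{unstable}, and hence every fibre is K-unstable by Theorem \ref{verygeneral}. The uniformly K-stable locus and its complement are thus both Zariski dense in $B$, so neither is constructible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGT} V. Apostolov, D. Calderbank, P. Gauduchon and C. T{\o}nnesen-Friedman, \emph{Hamiltonian 2-forms in K\"ahler geometry, III. Extremal metrics and stability}. Invent. Math. 173 (2008), 547--601.

\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}. J. Amer. Math. Soc. 23 (2010), 405--468.

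\bibitem{BL} H. Blum and Y. Liu, \emph{Openness of uniform K-stability in families of $\Q$-Fano varieties}. Ann. Sci. \'Ec. Norm. Sup\'er. (4) 55 (2022), 1--41.

\bibitem{BLX} H. Blum, Y. Liu and C. Xu, \emph{Openness of K-semistability for Fano varieties}. Duke Math. J. 171 (2022), 2753--2797.

\bibitem{BC} S. Boucksom and H. Chen, \emph{Okounkov bodies of filtered linear series}. Compos. Math. 147 (2011), 1205--1229.

\bibitem{BFJ} S. Boucksom, C. Favre and M. Jonsson, \emph{Differentiability of volumes of divisors and a problem of Teissier}. J. Algebraic Geom. 18 (2009), 279--308.

\bibitem{BHJ} S. Boucksom, T. Hisamoto and M. Jonsson, \emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs}. Ann. Inst. Fourier 67 (2017), 743--841.

\bibitem{CS} G. Codogni and J. Stoppa, \emph{Torus equivariant K-stability}. Moduli of K-stable varieties, Springer INdAM Ser. 31 (2019), 15--35.

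\bibitem{DZ} T. Darvas and K. Zhang, \emph{A YTD correspondence for constant scalar curvature metrics}. arXiv:2509.15173.

\bibitem{RD} R. Dervan, \emph{The constant scalar curvature K\"ahler condition is very general}. arXiv preprint, first version April 2025.

\bibitem{DR} R. Dervan and R. Reboulet, \emph{Arcs, stability of pairs and the Mabuchi functional}. arXiv:2409.13617.

\bibitem{SD1} S. K. Donaldson, \emph{Scalar curvature and stability of toric varieties}. J. Differential Geom. 62 (2002), 289--349.

\bibitem{SD2} S. K. Donaldson, \emph{Stability, birational transformations and the K\"ahler--Einstein problem}. Surv. Differ. Geom. 17, 203--228.

\bibitem{SD3} S. K. Donaldson, \emph{Algebraic families of constant scalar curvature K\"ahler metrics}. Surv. Differ. Geom. 19, 111--137.

\bibitem{RL} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}. Springer, Berlin, 2004.

\bibitem{LM} R. Lazarsfeld and M. Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}. Ann. Sci. \'Ec. Norm. Sup\'er. (4) 42 (2009), 783--835.

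\bibitem{JL} J. Lesieutre, \emph{The diminished base locus is not always closed}. Compos. Math. 150 (2014), 1729--1741.

\bibitem{LX} C. Li and C. Xu, \emph{Special test configuration and K-stability of Fano varieties}. Ann. of Math. (2) 180 (2014), 197--232.

\bibitem{NN} N. Nakayama, \emph{Invariance of the plurigenera of algebraic varieties under minimal model conjectures}. Topology 25 (1986), 237--251.

\bibitem{YO} Y. Odaka, \emph{The GIT stability of polarized varieties via discrepancy}. Ann. of Math. (2) 177 (2013), 645--661.

\bibitem{TZ} G. Tian and K. Zhang, \emph{On the geometry of K-semistable manifolds}. arXiv:2612.01921.

\bibitem{AT} A. Trusiani, \emph{A solution to the Yau--Tian--Donaldson Conjecture through Special Fujita Approximations}, with an appendix by S. Boucksom. arXiv:2605.30063.

\bibitem{ZZ} J. Zhang and K. Zhou, \emph{On the geometry of non-collapsed polarized cscK surfaces}. arXiv:2606.02816.

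\end{thebibliography}
\end{document}
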